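\documentclass{amsart}
\title[A modular law and coideal subalgebras of quantum $SL_2$]
{A modular law and the coideal subalgebras \\ of quantum $SL_2$ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\Bbbk}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Uq}{\overline{U}_q(\mathfrak{sl}_2)}
\newcommand{\Oq}{\overline{\mathcal{O}}_q(SL_2)}
\newcommand{\tF}{\tilde{F}}
\newcommand{\ract}{\leftharpoonup}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\begin{abstract}
  We give a short proof of Shimizu and Sugitani's classification of the right
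  coideal subalgebras of the small quantum group $\Uq$ at a root of unity of
  odd order. The proof rests on an analogue of Dedekind's modular law that
  holds in every finite-dimensional Hopf algebra. We also recover the
  presentations of these subalgebras, and give generators in closed form for
  all right coideal subalgebras of the dual Hopf algebra $\Oq$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Coideal subalgebras do for a Hopf algebra much of what subgroups do for a
group. In finite dimension the analogy is close: Lagrange's theorem holds for
them by Skryabin's freeness theorem \cite{Sk}, and the coideal subalgebras of a
Hopf algebra are in bijection with those of its dual \cite{Ma,Sk}.

For pointed Hopf algebras, coideal subalgebras are usually studied through
ordered monomials and leading terms. Kharchenko \cite{Kh} and Zhou \cite{Zh}
constructed in this way PBW bases of coideal subalgebras containing the
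coradical, and Vocke \cite{Vo} obtained generators for a large class of coideal
subalgebras of $U_q(\mathfrak{g})$ at generic $q$. In finite dimension, the
Taft algebra was treated by Chirvasitu, Kasprzak and Szulim \cite{CKS}.
Mombelli \cite{Mom} studied generation in degree one for graded subalgebras of
quantum linear spaces.

Let $q$ be a root of unity of odd order $N > 1$. Shimizu and Sugitani
\cite[Theorem 4.1]{SS} determined all right coideal subalgebras of $\Uq$; their
list is Theorem~\ref{thm:main} below. Their work has since been applied to
exact module categories in \cite{NSS}. To analyze a coideal subalgebra, they
transport skew derivations from an auxiliary graded Hopf algebra and use them
in a reduction along the graded lexicographic order. The resulting generators
are then normalized by averaging over a group and by Gaussian elimination
\cite[Lemmas 3.6--3.10 and Theorem 3.3]{SS}.

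Here we prove the classification without these tools. Let $L$ and $A$ be
subgroups of a group, and suppose that $A$ contains a set $P$ of
representatives of the cosets $Lg$. Then $A = (A \cap L)P$ by Dedekind's
modular law. The same holds in any finite-dimensional Hopf algebra $H$
(Lemma~\ref{lem:modular}):
\begin{quote}
  \itshape If a right coideal subalgebra $A$ contains a basis of $H$ as a left
  module over a Hopf subalgebra $L$, then this is also a basis of $A$ over
  $A \cap L$.
\end{quote}
The proof uses only the antipode and a dimension count.

Thanks to this law, we need not reduce arbitrary elements of $A \subset \Uq$.
It is enough to find one element of degree one. Put $\tF = (q-q^{-1})KF$ and
$V = \Span\{E, \tF, K\}$. Unless $A \subset \langle K \rangle$, two
coefficients of a single coproduct give an element $u \in A \cap V$ outside
$\bfk K$, say $u = E + \alpha \tF + \beta K$. The elements
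$1, u, \dots, u^{N-1}$ are a basis of $\Uq$ over $L = \langle K, \tF \rangle$,
so $A$ is generated by $u$ and $A \cap L$. Repeating this step inside $L$, we
see that $A$ is generated by its grouplike elements and $A \cap V$. What is
left is to inspect the subspaces of the three-dimensional space $V$.

We also shorten the determination of defining relations. Two families of
coideal subalgebras of $\Oq$ are described in \cite{SS} by means of integrals,
with no explicit formula for their generators in general. We show that the
first is generated by two explicit quadratic elements and the second by a
quotient of two linear elements.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} contains the modular law. In
Section~\ref{sec:lifting}, we carry out the step just described for all
liftings of finite quantum linear spaces, which is the generality of
\cite[Section 3]{SS}. Section~\ref{sec:Uq} gives the classification for $\Uq$
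and the defining relations, and Section~\ref{sec:Oq} does the same for $\Oq$.
In Section~\ref{sec:remarks}, we recover the normal form of generators found in
\cite{SS}. The whole proof of the classification for $\Uq$ consists of
Lemma~\ref{lem:modular}, Section~\ref{sec:lifting} and
Subsection~\ref{subsec:classification}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Convention}

The base field $\bfk$ is algebraically closed of characteristic zero. We write
$\Delta(h) = h_{(1)} \otimes h_{(2)}$, $\varepsilon$ and $S$ for the
comultiplication, counit and antipode of a Hopf algebra $H$. A \emph{coideal
subalgebra} of $H$ is a unital subalgebra $A$ with
$\Delta(A) \subset A \otimes H$, and $A^{+}$ stands for
$A \cap \ker \varepsilon$. The subalgebra generated by a subset $X$ is denoted
by $\langle X \rangle$.

We use the $q$-binomial formula \cite[IV.2]{Ka} in the following form. Let
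$YX = \zeta XY$, where $\zeta$ is a root of unity of order $n > 1$. For
$0 \le m < n$, we have $(X+Y)^m = \sum_{r=0}^m c_r X^r Y^{m-r}$ with non-zero
scalars $c_r$, whereas
\begin{equation}
  \label{eq:binomial}
  (X+Y)^n = X^n + Y^n.
\end{equation}

\subsection{A modular law for coideal subalgebras}

\begin{lemma}
  \label{lem:modular}
  Let $H$ be a finite-dimensional Hopf algebra, $L$ a Hopf subalgebra and $A$
  a coideal subalgebra of $H$. If $p_1, \dots, p_n \in A$ form a basis of $H$
  as a left $L$-module, then $A = \bigoplus_{k=1}^n (A \cap L) p_k$.
\end{lemma}

\begin{proof}
  The space $Q = H/L^{+}H$ has dimension $n$, because
  $L^{+}H = \bigoplus_k L^{+} p_k$. Let $H$ act on $H \otimes Q$ by left
  multiplication on the first factor, and define
  \begin{equation*}
    \delta : H \to H \otimes Q, \quad
    \delta(h) = h_{(1)} \otimes \overline{h_{(2)}}.
  \end{equation*}
  This map is left $L$-linear, since
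  $\overline{th} = \varepsilon(t) \overline{h}$ for $t \in L$. Consider
  \begin{equation*}
    \Phi : H^{\oplus n} \to H \otimes Q, \quad
    \Phi(h_1, \dots, h_n) = \sum_k h_k \, \delta(p_k).
  \end{equation*}
  The image of $\Phi$ is an $H$-submodule containing $\delta(H)$, so it
  contains $S(h_{(1)}) \delta(h_{(2)}) = 1 \otimes \overline{h}$ for all
  $h \in H$. Thus $\Phi$ is surjective, and hence bijective by dimension. As
  $A$ is a coideal subalgebra containing every $p_k$, we have
  $\Phi(A^{\oplus n}) \subset A \otimes Q$. Equality holds, again by dimension.

  Now write $y \in A$ as $y = \sum_k t_k p_k$ with $t_k \in L$. Then
  \begin{equation*}
    \Phi(t_1, \dots, t_n) = \delta(y) \in A \otimes Q = \Phi(A^{\oplus n}),
  \end{equation*}
  and therefore every $t_k$ lies in $A$.
\end{proof}

\begin{remark}
  The map $\Phi$ is the canonical map $H \otimes_L H \to H \otimes Q$ written
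  in a basis. Its bijectivity is a standard fact in the theory of relative Hopf
  modules and Hopf--Galois extensions; cf.\ \cite{Ta} and
  \cite[Chapter 8]{Mon}. Other quantum versions of the modular law, for locally
  compact and linearly reductive quantum groups, are given in \cite{CHK}.
\end{remark}

\subsection{Coideal subalgebras of the dual Hopf algebra}

The result recalled here is used only in Section~\ref{sec:Oq}. A
finite-dimensional Hopf algebra $H$ acts on $H^*$ from the right by
$(f \ract h)(h') = f(hh')$, and
$(ff') \ract h = (f \ract h_{(1)})(f' \ract h_{(2)})$. For a coideal subalgebra
$A$ of $H$, put
\begin{equation*}
  A^{\dagger} = (H/A^{+}H)^*
  = \{ f \in H^* \mid f \ract y = \varepsilon(y) f \text{ for all } y \in A \}.
\end{equation*}
The last condition need only be checked on algebra generators of $A$.

\begin{theorem}[{Masuoka \cite[Proposition 2.10]{Ma}, Skryabin \cite[Section 6]{Sk}}]
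  \label{thm:MS}
  The map $A \mapsto A^{\dagger}$ is a bijection from the coideal subalgebras
  of $H$ to those of $H^*$, and $\dim A \cdot \dim A^{\dagger} = \dim H$.
\end{theorem}

\section{Liftings of finite quantum linear spaces}
\label{sec:lifting}

\subsection{Generators of a coideal subalgebra}

Let $\Gamma$ be a finite abelian group and let $\theta \ge 0$. For
$1 \le i \le \theta$, fix $g_i \in \Gamma$ and a character $\chi_i$ of $\Gamma$
such that $\chi_i(g_i)$ has order $N_i > 1$. For a multi-index $\bs{m}$, we use
the notation $|\bs{m}| = \sum_i m_i$,
$g^{\bs{m}} = g_1^{m_1} \cdots g_\theta^{m_\theta}$ and
$x^{\bs{m}} = x_1^{m_1} \cdots x_\theta^{m_\theta}$.

\begin{definition}
  \label{def:lifting}
  A \emph{lifting of rank $\theta$} is a Hopf algebra $U$ containing
  $\bfk\Gamma$ as a Hopf subalgebra, together with elements
  $x_1, \dots, x_\theta$ such that
  \begin{gather}
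    \label{eq:lifting-1}
    \Delta(x_i) = x_i \otimes g_i + 1 \otimes x_i, \qquad
    h x_i = \chi_i(h) x_i h \quad (h \in \Gamma), \\
    \label{eq:lifting-2}
    x_i^{N_i} \in \bfk\Gamma, \qquad
    x_j x_i - \chi_i(g_j) x_i x_j \in \bfk\Gamma \quad (i < j),
  \end{gather}
  and such that the \emph{monomials} $h x^{\bs{m}}$ ($h \in \Gamma$,
  $0 \le m_i < N_i$) form a basis of $U$.
\end{definition}

The liftings of quantum linear spaces constructed by Andruskiewitsch and
Schneider \cite{AS}, taken with the opposite comultiplication, satisfy this
definition. They are the Hopf algebras $U(\mathcal{D})$ of \cite{SS}. We fix a
lifting $U$ of rank $\theta$ and set
\begin{equation*}
  V_i = \bfk g_i + \sum_{j=1}^{\theta} \bfk \, g_i g_j^{-1} x_j
  \qquad (1 \le i \le \theta).
\end{equation*}
The following theorem contains \cite[Theorem 3.2]{SS}.

\begin{theorem}
  \label{thm:generators}
  Every coideal subalgebra $A$ of $U$ is generated by the group $A \cap \Gamma$
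  and the spaces $A \cap V_1, \dots, A \cap V_\theta$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:generators}}

Let $L_i$ be the Hopf subalgebra generated by $\Gamma$ and the $x_j$ with
$j \ne i$. By the relations, it is spanned by the monomials with $m_i = 0$.
Hence $L_i$ is a lifting of rank $\theta - 1$, and $\dim U = N_i \dim L_i$.

\begin{lemma}
  \label{lem:powers}
  If $u \in x_i + L_i$, then $1, u, \dots, u^{N_i - 1}$ form a basis of $U$ as
  a left $L_i$-module.
\end{lemma}

\begin{proof}
  Put $M_k = \sum_{0 \le l < k} L_i x_i^l$. The relations give
  $x_i L_i \subset L_i x_i + L_i$, so $x_i M_k \subset M_{k+1}$. As
  $x_i^{N_i} \in L_i$, the space $M_{N_i}$ is a left ideal containing $1$, and
  thus equals $U$. By induction, $u^k \in x_i^k + M_k$. Therefore
  $1, u, \dots, u^{N_i-1}$ generate $U$ over $L_i$. They do so freely by
  dimension.
\end{proof}

The next lemma is a weak form of \cite[Lemma 3.9(b)]{SS}; coefficients of a
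coproduct are used in a similar way in \cite{Vo}. We ask for only one element,
for an unspecified index $i$, and so no ordering of monomials is required.

\begin{lemma}
  \label{lem:linear}
  A coideal subalgebra $A \not\subset \bfk\Gamma$ contains, for some $i$, an
  element of $V_i \cap (x_i + L_i)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:lifting-1} and the $q$-binomial formula,
  \begin{equation}
    \label{eq:coproduct}
    \Delta(h x^{\bs{m}}) = \sum_{\bs{r} + \bs{s} = \bs{m}} c_{\bs{r},\bs{s}} \,
    h x^{\bs{r}} \otimes h g^{\bs{r}} x^{\bs{s}}
    \qquad \text{with all } c_{\bs{r},\bs{s}} \in \bfk^{\times}.
  \end{equation}
  Each term determines $h$ and $\bs{m}$, so terms coming from different
  monomials never cancel. Take $y \in A \setminus \bfk\Gamma$ and write
  $\Delta(y) = \sum_z y_z \otimes z$, where $z$ runs over the monomials. Every
  $y_z$ lies in $A$. Among the monomials occurring in $y$, choose
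  $h x^{\bs{m}}$ with $|\bs{m}|$ maximal, and choose $i$ with $m_i > 0$. Let
  $\bs{n}$ be obtained from $\bs{m}$ by lowering $m_i$ by one.

  For $z = h x^{\bs{m}}$, maximality shows that only the term with
  $\bs{r} = 0$ contributes to $y_z$. Hence $y_z$ is a non-zero multiple of $h$.
  So $h \in A$, and $h^{-1} \in A$ since $\Gamma$ is finite.

  For $z = h g_i x^{\bs{n}}$, every monomial $h' x^{\bs{r}}$ occurring in $y_z$
  satisfies $|\bs{r}| \le 1$ and $h' g^{\bs{r}} = h g_i$, and $h x_i$ does
  occur. Hence a scalar multiple of $h^{-1} y_z \in A$ lies in
  $V_i \cap (x_i + L_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
  We use induction on $\theta$. If $A \subset \bfk\Gamma$, then $A$ is spanned
  by $A \cap \Gamma$, because $\Delta(\sum c_h h) = \sum c_h h \otimes h$. This
  covers the case $\theta = 0$. Otherwise, Lemma~\ref{lem:linear} gives
  $u \in A \cap V_i \cap (x_i + L_i)$, and Lemmas~\ref{lem:powers}
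  and~\ref{lem:modular} yield
  \begin{equation*}
    A = \bigoplus_{k=0}^{N_i - 1} (A \cap L_i) u^k.
  \end{equation*}
  Since $(A \otimes U) \cap (L_i \otimes L_i) = (A \cap L_i) \otimes L_i$, the
  algebra $A \cap L_i$ is a coideal subalgebra of $L_i$. By induction, it is
  generated by $A \cap \Gamma$ and the spaces $A \cap L_i \cap V_j$ with
  $j \ne i$.
\end{proof}

\section{Coideal subalgebras of \texorpdfstring{$\Uq$}{Uq(sl2)}}
\label{sec:Uq}

\subsection{The Hopf algebra \texorpdfstring{$\Uq$}{Uq(sl2)}}

From now on, $q$ is a root of unity of odd order $N > 1$. Let $E$, $F$, $K$ be
the usual generators of $\Uq$, and put $\tF = (q - q^{-1})KF$. In terms of $E$,
$\tF$, $K$, the defining relations read
\begin{equation}
  \label{eq:Uq}
  \begin{gathered}
    K^N = 1, \quad E^N = \tF^N = 0, \quad KE = q^2 EK, \quad
    K\tF = q^{-2} \tF K, \\
    \tF E - q^2 E \tF = 1 - K^2.
  \end{gathered}
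\end{equation}
The element $K$ is grouplike, and $\Delta(x) = x \otimes K + 1 \otimes x$ for
$x = E, \tF$. The elements $K^k E^i \tF^j$ ($0 \le i, j, k < N$) form a basis
\cite[VI.5]{Ka}. Thus $\Uq$ is a lifting of rank two, with
$\Gamma = \{ K^k \}$, $x_1 = E$, $x_2 = \tF$ and $g_1 = g_2 = K$. Both $V_1$
and $V_2$ are equal to $V := \Span\{E, \tF, K\}$, and
\begin{equation}
  \label{eq:Delta-V}
  \Delta(u) = (u - \varepsilon(u) 1) \otimes K + 1 \otimes u
  \qquad (u \in V).
\end{equation}
By \eqref{eq:binomial} and \eqref{eq:Uq}, the elements
$v_\lambda = E + \lambda K$ and $w_\mu = \tF + \mu K$ satisfy
\begin{equation}
  \label{eq:vw}
  v_\lambda^N = \lambda^N, \quad w_\mu^N = \mu^N, \quad
  w_\mu v_\lambda - q^2 v_\lambda w_\mu
  = 1 + \bigl( (1-q^2) \lambda \mu - 1 \bigr) K^2.
\end{equation}

\subsection{The classification}
\label{subsec:classification}

\begin{theorem}[{\cite[Theorem 4.1]{SS}}]
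  \label{thm:main}
  The coideal subalgebras of $\Uq$ are the following, each listed once:
  \begin{enumerate}
  \item $\Uq$, and $\langle K^r \rangle$, $\langle K^r, E \rangle$,
    $\langle K^r, \tF \rangle$ for the positive divisors $r$ of $N$;
  \item $\langle E + \alpha \tF + \beta K \rangle$ for
    $(\alpha, \beta) \in \bfk^2 \setminus \{(0,0)\}$, and
    $\langle \tF + \beta K \rangle$ for $\beta \in \bfk^{\times}$;
  \item $B_{\lambda,\mu} := \langle E + \lambda K, \tF + \mu K \rangle$ for
    $\lambda, \mu \in \bfk$ with $(1-q^2) \lambda \mu = 1$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  All of these are coideal subalgebras by \eqref{eq:Delta-V}. Conversely, let
  $A$ be a coideal subalgebra. The group $A \cap \Gamma$ is generated by $K^r$
  for a positive divisor $r$ of $N$. By Theorem~\ref{thm:generators},
  $A = \langle K^r, W \rangle$ with $W = A \cap V$.
  \begin{itemize}
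  \item Let $r < N$. Conjugation by $K^r$ preserves $W$. Its eigenvalues
    $q^{2r}$, $q^{-2r}$, $1$ on $E$, $\tF$, $K$ are distinct, as $N$ is odd.
    Hence $W$ is spanned by a subset of $\{E, \tF, K\}$, and $K \in W$ only if
    $r = 1$. If both $E$ and $\tF$ lie in $W$, then $K^2 \in A$ by
    \eqref{eq:Uq}, and $A = \Uq$. So $A$ appears in (1) in every case.
  \item Let $r = N$. Then $A = \langle W \rangle$ and $K \notin W$. If
    $\dim W \le 1$, then $A$ appears in (2), or in (1) with $r = N$. Otherwise
    $W$ is a complement of $\bfk K$ in $V$, and so is spanned by some
    $v_\lambda$ and $w_\mu$. Since $K^2 \notin A$, equation \eqref{eq:vw}
    forces $(1-q^2) \lambda \mu = 1$.
  \end{itemize}

  It remains to exclude repetitions. The algebras in (1) are spanned by
  pairwise different sets of monomials. For $A$ in (2) or (3), we claim that
  $A \cap V$ is the span of the displayed generators. This suffices, because
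  that span determines the generators and is not spanned by monomials. The
  commutators
  \begin{gather*}
    [E, \tF] = (1-q^2) E \tF + K^2 - 1, \\
    [E, K] = (q^{-2} - 1) KE, \qquad [\tF, K] = (q^2 - 1) K \tF
  \end{gather*}
  are linearly independent, so commuting elements of $V$ are linearly
  dependent. The algebras in (2) are commutative, which gives the claim for
  them. By \eqref{eq:vw}, $B_{\lambda,\mu}$ is spanned by the $N^2$ elements
  $w_\mu^j v_\lambda^i$ ($0 \le i, j < N$). It is thus a proper subalgebra and
  cannot contain $V$, which gives the claim for (3).
\end{proof}

We turn to defining relations.

\begin{definition}
  For a root of unity $\xi$ of order $n$, let $T_{N,n}(\xi)$ be the algebra
  with generators $\mathtt{g}$, $\mathtt{x}$ and relations $\mathtt{g}^n = 1$,
  $\mathtt{x}^N = 0$, $\mathtt{g}\mathtt{x} = \xi \mathtt{x}\mathtt{g}$. It has
  the basis $\mathtt{x}^i \mathtt{g}^k$ ($0 \le i < N$, $0 \le k < n$).
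\end{definition}

The monomial basis shows that
\begin{gather*}
  \langle K^r \rangle \cong \bfk[X]/(X^{N/r} - 1), \\
  \langle K^r, E \rangle \cong T_{N,N/r}(q^{2r}), \qquad
  \langle K^r, \tF \rangle \cong T_{N,N/r}(q^{-2r}),
\end{gather*}
with the evident generators. Lemma~\ref{lem:powers} and \eqref{eq:vw} give
$\langle \tF + \beta K \rangle \cong \bfk[X]/(X^N - \beta^N)$. Two families
remain.

\subsection{The coideal subalgebra \texorpdfstring{$B_{\lambda,\mu}$}{B}}

Let $(1-q^2) \lambda \mu = 1$. Following \cite{SS}, we put
$v = \lambda^{-1} v_\lambda$, $w = \mu^{-1} w_\mu$ and $z = 1 - wv$.

\begin{theorem}[{\cite[Theorem 4.6]{SS}}]
  \label{thm:Taft}
  The assignment $\mathtt{g} \mapsto w$, $\mathtt{x} \mapsto z$ defines an
  algebra isomorphism $T_{N,N}(q^2) \to B_{\lambda,\mu}$.
\end{theorem}

\begin{proof}
  By \eqref{eq:vw}, we have $v^N = w^N = 1$ and $wv = q^2 vw + 1 - q^2$. The
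  last relation gives $wz = q^2 zw$. Applying \eqref{eq:binomial} to
  $v = w^{-1} - w^{-1} z$, we get $1 = 1 - (w^{-1} z)^N$, so $z^N = 0$. The map
  is therefore well defined, and it is surjective. By Lemma~\ref{lem:powers},
  applied to $\Uq$ and then to $\langle K, \tF \rangle$, the elements $w^j v^i$
  ($0 \le i, j < N$) are linearly independent. Hence the map is bijective.
\end{proof}

\subsection{The coideal subalgebra
  \texorpdfstring{$\langle E + \alpha \tF + \beta K \rangle$}{<E+aF+bK>}}

Let $u = E + \alpha \tF + \beta K$, and choose $s, t \in \bfk$ such that
$s + t = \beta$ and $(1-q^2) st = \alpha$.

\begin{theorem}[{\cite[Theorem 4.10]{SS}}]
  \label{thm:minpol}
  The element $u$ has minimal polynomial
  \begin{equation*}
    \phi(X) = \prod_{k=0}^{N-1} (X - \omega_k), \qquad
    \omega_k = s q^{2k} + t q^{-2k}.
  \end{equation*}
  The algebra $\langle u \rangle \cong \bfk[X]/(\phi)$ is semisimple exactly
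  when $s^N \ne t^N$.
\end{theorem}

The idea of placing $u$ inside some $B_{\lambda,\mu}$ comes from \cite{SS}. The
Cayley--Hamilton theorem replaces the dimension computation and the density
argument used there.

\begin{proof}
  By Lemma~\ref{lem:powers}, the minimal polynomial has degree at least $N$, so
  we show that $\phi(u) = 0$. If $\alpha = 0$, then $\phi = X^N - \beta^N$ and
  \eqref{eq:vw} applies. If $\alpha \ne 0$, put $\lambda = s$ and
  $\mu = t/\alpha$. Then $(1-q^2) \lambda \mu = 1$ and
  \begin{equation*}
    u = sv + tw = s w^{-1} + t w - s w^{-1} z \in B_{\lambda,\mu}.
  \end{equation*}
  Let $e \in \langle w \rangle$ be an eigenvector of multiplication by $w$. By
  Theorem~\ref{thm:Taft}, the vectors $e, ze, \dots, z^{N-1} e$ are
  eigenvectors of left multiplication by $w$, and each $N$-th root of unity
  occurs once as an eigenvalue. Hence $u$ acts on their span by a triangular
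  matrix with characteristic polynomial $\phi$, and $\phi(u) e = 0$. As $1$ is
  a sum of such vectors $e$, we obtain $\phi(u) = 0$.

  Finally,
  $\omega_i - \omega_j = (q^{2i} - q^{2j})(s - t q^{-2(i+j)})$, and every
  residue modulo $N$ is a sum of two distinct residues. So $\phi$ has a
  multiple root if and only if $s^N = t^N$.
\end{proof}

\begin{remark}
  The formulas of \cite[Theorem 4.10]{SS} follow from $\omega_0 = \beta$ and
  \begin{gather*}
    (X - \omega_k)(X - \omega_{-k})
    = X^2 - \beta (q^{2k} + q^{-2k}) X + \beta^2 + (q^{2k} - q^{-2k})^2 st, \\
    \prod_{k=0}^{N-1} \bigl( \beta^2 - (q^k + q^{-k})^2 st \bigr)
    = \prod_{k=0}^{N-1} (s - q^{2k} t)(s - q^{-2k} t) = (s^N - t^N)^2.
  \end{gather*}
  For the connection with Dickson polynomials, see \cite{NSS}.
\end{remark}

\section{Coideal subalgebras of \texorpdfstring{$\Oq$}{Oq(SL2)}}
\label{sec:Oq}

\subsection{The Hopf algebra \texorpdfstring{$\Oq$}{Oq(SL2)}}

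The algebra $\Oq$ has generators $a$, $b$, $c$, $d$ and relations
\begin{gather*}
  ba = qab, \quad ca = qac, \quad db = qbd, \quad dc = qcd, \quad bc = cb, \\
  ad - q^{-1} bc = da - qbc = 1, \quad a^N = d^N = 1, \quad b^N = c^N = 0.
\end{gather*}
Each of the families $b^i c^j d^k$ and $b^i c^j a^k$ ($0 \le i, j, k < N$) is a
basis. We use the standard identification of $\Oq$ with the Hopf algebra
$\Uq^*$ (see \cite[III.7]{BG}, and \cite[Section 5.1]{SS} for these
conventions). Under it, $a$, $b$, $c$, $d$ are the matrix coefficients of the
representation $\rho$ with
\begin{equation*}
  \rho(E) = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \quad
  \rho(\tF) = \begin{pmatrix} 0 & 0 \\ \kappa & 0 \end{pmatrix}, \quad
  \rho(K) = \begin{pmatrix} q & 0 \\ 0 & q^{-1} \end{pmatrix},
  \qquad \kappa := 1 - q^{-2}.
\end{equation*}
In view of \eqref{eq:Delta-V}, an element $u \in V$ acts according to the rules
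\begin{gather}
  \label{eq:action-1}
  \begin{pmatrix} a \ract u & b \ract u \\ c \ract u & d \ract u \end{pmatrix}
  = \rho(u) \begin{pmatrix} a & b \\ c & d \end{pmatrix}, \\
  \label{eq:action-2}
  (f f') \ract u
  = (f \ract u - \varepsilon(u) f)(f' \ract K) + f \, (f' \ract u).
\end{gather}

\subsection{Generators and relations}

By Theorems~\ref{thm:MS} and~\ref{thm:main}, the coideal subalgebras of $\Oq$
are the algebras $A^{\dagger}$ with $A$ in the list of Theorem~\ref{thm:main},
and there are no repetitions. Apart from $\Uq^{\dagger} = \bfk$, they are as
follows.

\begin{theorem}
  \label{thm:dual}
  Let the parameters be as in Theorem~\ref{thm:main}.
  \begin{enumerate}
  \item The algebra $\langle K^r \rangle^{\dagger}$ is generated by $x = bd$,
    $y = cd^{-1}$ and $g = d^{N/r}$, with defining relations
    \begin{equation*}
      x^N = y^N = 0, \quad g^r = 1, \quad xy = q^2 yx, \quad
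      gx = q^{N/r} xg, \quad gy = q^{N/r} yg.
    \end{equation*}
  \item Put
    \begin{equation*}
      Z = d^2 + q \kappa \beta \, bd - q^{-1} \kappa \alpha \, b^2, \qquad
      Y = cd + \kappa \beta \, bc - q^{-1} \kappa \alpha \, ab.
    \end{equation*}
    Each row of the following table defines an isomorphism
    $T \to A^{\dagger}$.
    \begin{equation*}
      \renewcommand{\arraystretch}{1.3}
      \begin{array}{cccc}
        A & T & \text{image of } \mathtt{g} & \text{image of } \mathtt{x}
        \\ \hline
        \langle K^r, E \rangle & T_{N,r}(q^{N/r}) & d^{N/r} & c d^{-1} \\
        \langle K^r, \tF \rangle & T_{N,r}(q^{-N/r}) & a^{N/r} & a^{-1} b \\
        \langle E + \alpha \tF + \beta K \rangle & T_{N,N}(q^2) & Z & Y \\
        \langle \tF + \beta K \rangle & T_{N,N}(q^{-2})
        & a^2 - q^2 \beta \, ac & a^{-1} b
      \end{array}
    \end{equation*}
  \item The algebra $B_{\lambda,\mu}^{\dagger}$ is generated by
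    \begin{equation*}
      p = (b - q \mu d)(a - q \mu c)^{-1},
    \end{equation*}
    and the minimal polynomial of $p$ is $X^N + \mu^N$.
  \end{enumerate}
\end{theorem}

The generators other than $Y$, $Z$ and $p$ are those of
\cite[Theorem 5.6]{SS}, and the device of reducing modulo $b$ is taken from
there. The elements $Y$, $Z$ and $p$ replace the generators defined through
integrals in \cite[Theorems 5.7 and 5.9]{SS}. Quadratic invariants such as $Y$
and $Z$ are familiar at generic $q$ as generators of the Podle\'s spheres
\cite{Po,DK}.

\begin{proof}
  The dimension of each $A^{\dagger}$ is known from Theorem~\ref{thm:MS} and
  Section~\ref{sec:Uq}.

  Consider (1) and the first two rows of (2). The element $K$ acts by an
  algebra automorphism, $E$ annihilates $\langle c, d \rangle$, and $\tF$
  annihilates $\langle a, b \rangle$. Together with \eqref{eq:action-1}, this
  shows that the proposed generators lie in $A^{\dagger}$. They satisfy the
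  stated relations. Their ordered monomials are non-zero multiples of distinct
  members of one of the two bases of $\Oq$. There are $rN^2$ of them in (1) and
  $rN$ in (2), which is $\dim A^{\dagger}$. Hence they form a basis of
  $A^{\dagger}$, and the relations are defining.

  For the third row, put $u^{+} = E + \alpha \tF + \beta (K - 1)$. By
  \eqref{eq:action-1} and \eqref{eq:action-2},
  \begin{align*}
    d^2 \ract u^{+} & = \kappa \alpha (q + q^{-1}) bd - \kappa \beta \, d^2, &
    cd \ract u^{+} & = \kappa \alpha (q^{-1} ad + bc) - \kappa \beta \, cd, \\
    bd \ract u^{+} & = q^{-1} d^2 + \kappa \alpha \, b^2, &
    bc \ract u^{+} & = cd + q \kappa \alpha \, ab, \\
    b^2 \ract u^{+} & = (1 + q^2) bd + q^2 \kappa \beta \, b^2, &
    ab \ract u^{+} & = ad + q \, bc + q^2 \kappa \beta \, ab.
  \end{align*}
  It follows that $Z \ract u^{+} = Y \ract u^{+} = 0$, that is,
  $Z, Y \in A^{\dagger}$. The quotient $\Oq/(b)$ has the basis $c^j d^k$. Since
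  $N$ is odd, it is isomorphic to $T_{N,N}(q^2)$ via $\mathtt{g} \mapsto d^2$,
  $\mathtt{x} \mapsto cd$, and these two elements are the images of $Z$ and
  $Y$. So the projection $A^{\dagger} \to \Oq/(b)$ is surjective. It is
  bijective because $\dim A^{\dagger} = N^2$.

  For the fourth row, $\tF + \beta(K - 1)$ sends $a^2$, $ac$ and $a^{-1} b$ to
  $q^2 \kappa \beta \, a^2$, $\kappa a^2$ and $0$, respectively. Thus both
  proposed generators lie in $A^{\dagger}$. The preceding argument applies to
  the quotient $\Oq/(c)$, which is isomorphic to $T_{N,N}(q^{-2})$ via
  $\mathtt{g} \mapsto a^2$, $\mathtt{x} \mapsto a^{-1} b$.

  For (3), put $f = a - q \mu c$ and $f' = b - q \mu d$. By
  \eqref{eq:binomial} we have $f^N = 1$, so $p$ is defined and $f' = pf$. By
  \eqref{eq:action-1} and $(1-q^2) \lambda \mu = 1$, both $f$ and $f'$ are
  eigenvectors of $v_\lambda$ with eigenvalue $q \lambda$, and of $w_\mu$ with
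  eigenvalue $q^{-1} \mu$. For $u \in \{ v_\lambda, w_\mu \}$, we therefore
  have $(pf) \ract u = p \, (f \ract u)$, and \eqref{eq:action-2} gives
  \begin{equation*}
    (p \ract u - \varepsilon(u) p)(f \ract K) = 0.
  \end{equation*}
  As $f \ract K$ is invertible, $p \in B_{\lambda,\mu}^{\dagger}$. The image of
  $p$ in $\Oq/(b, c) \cong \bfk[d]/(d^N - 1)$ is $-q \mu d^2$. This element
  generates the quotient and has minimal polynomial $X^N + \mu^N$. Since
  $\dim B_{\lambda,\mu}^{\dagger} = N$, the projection restricts to an
  isomorphism on $B_{\lambda,\mu}^{\dagger}$.
\end{proof}

\section{Remarks}
\label{sec:remarks}

\subsection{The normal form of generators}

Shimizu and Sugitani deduce their classification from a refinement of
Theorem~\ref{thm:generators}. We did not need the refinement, but it is easily
recovered. Let $A$ be a coideal subalgebra of a lifting $U$, and let
$G = A \cap \Gamma$. Call two indices $i$ and $j$ equivalent if
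$g_i g_j^{-1} \in G$ and $\chi_i|_G = \chi_j|_G$. For a class $J$ with least
element $l$, let $V_J$ be spanned by the elements $g_l g_j^{-1} x_j$
($j \in J$), together with $g_l$ if $\chi_l|_G$ is trivial.

\begin{proposition}
  The algebra $A$ is generated by $G$ and the spaces $A \cap V_J$.
\end{proposition}

\begin{proof}
  Each $A \cap V_i$ is spanned by common eigenvectors for conjugation by $G$.
  Let $u = \gamma g_i + \sum_j \gamma_j g_i g_j^{-1} x_j$ be one of them. If all
  $\gamma_j$ vanish, then $u \in \bfk G$. Otherwise, the formula
  \begin{equation*}
    \Delta(u) = u \otimes g_i
    + \sum_j \gamma_j \, g_i g_j^{-1} \otimes g_i g_j^{-1} x_j
  \end{equation*}
  shows that $g_i g_j^{-1} \in G$ whenever $\gamma_j \ne 0$. Since $u$ is an
  eigenvector, these indices $j$ lie in a single class $J$, say with least
  element $l$, and $\gamma = 0$ unless $\chi_l|_G$ is trivial. Hence
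  $g_l g_i^{-1} \in G$ and $g_l g_i^{-1} u \in A \cap V_J$. Now apply
  Theorem~\ref{thm:generators}.
\end{proof}

Take the reduced row echelon basis of $A \cap V_J$, with the coordinate of
$g_l$ placed last. The row $(0, \dots, 0, 1)$, if present, represents an
element of $G$ and may be dropped. After padding with zero rows, we get a
reduced datum in the sense of \cite{SS}. This gives \cite[Theorem 3.3]{SS}.

\subsection{The parameters of the Taft-like algebras}

The parameters $\xi$ of the algebras $T_{N,n}(\xi)$ above were computed from the
defining relations, and some differ from the values printed in \cite{SS}. For
$\langle K^r, E \rangle$ and $\langle K^r, \tF \rangle$, we find $q^{\pm 2r}$ in
place of $q^{2N/r}$. In the last two rows of the table in
Theorem~\ref{thm:dual}, our values are the inverses of those in \cite{SS}. The
latter difference does not affect the isomorphism type, since
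$\mathtt{g} \mapsto \mathtt{g}^{-1}$, $\mathtt{x} \mapsto \mathtt{x}$ gives
$T_{N,n}(\xi) \cong T_{N,n}(\xi^{-1})$.

\end{document}
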